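\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\OO{\mathbb O}
\def\SS{\mathbb S}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\pD{{}^{\mathfrak p}\!D}
\def\II{\mathrm{II}}
\def\Sec{\operatorname{Sec}}
\def\Tan{\operatorname{Tan}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Mukai's problem for the higher Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be a complex Fano manifold of dimension $n$, with $K_X=\cO_X(-i)$.
Its Betti numbers cannot differ from those of projective space before degree $2i-n$, and we
classify the manifolds for which they differ in that degree. They are the products
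$\PP^a\times\PP^a$, the even dimensional quadrics, the Grassmannians of lines, the spinor
tenfold and the Cayley plane. The case of the second Betti number was conjectured by Mukai
and proved by Wi\'sniewski.
\end{abstract}

\maketitle

\section{Introduction}

This paper characterizes the Grassmannians of lines, the spinor tenfold and the Cayley plane
by their dimension, their index and a single Betti number. Let $X\subset\PP^N$ be a smooth
connected complex projective variety of dimension $n$ with $K_X=\cO_X(-i)$, and suppose that
$$k=2i-n$$
is positive. Call the group $H^j(X,\QQ)$ {\it standard} if it is the image of $H^j(\PP^N,\QQ)$.
We prove that {\it $H^j(X,\QQ)$ is standard for $j<k$, and that $H^k(X,\QQ)$ is standard too,
unless $X$ is $\PP^a\times\PP^a$, an even dimensional quadric, a Grassmannian $G(2,m)$, the
spinor variety $\SS_{10}$ or the Cayley plane $\OO\PP^2$}.

Two kinds of results were available on the topology of such manifolds.

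The first concerns the second Betti number. Mukai \cite{Mu} conjectured that a Fano manifold
of index at least $n/2+1$ has $b_2=1$, with the sole exception of $\PP^a\times\PP^a$, and
Wi\'sniewski \cite{Wi} proved it. This is the case $k=2$ of the classification above. His proof
plays two extremal rays against each other, which has no counterpart in higher degree. To our
knowledge the corresponding problem was open for every higher Betti number, starting with $b_3$
and $b_4$.

The second comes from the geometry of secant lines. If two general points of $X$ lie on a conic,
for instance if $i>2n/3$ \cite{HK}, then Ionescu and Russo \cite{IR1} showed that the secant defect
of $X$ is at least $k$. Barth's theorem then implies that the cohomology is standard below
degree $k$. This does not identify the extremal cases, and it does not apply to manifolds such as
$E_7/P_7$, which has $k=9$ and no secant defect.

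Our method is to apply Barth's theorem to the varieties $L_x$ of lines through the points $x$ of
$X$, including the singular ones. A computation with divided differences then shows that if
$H^k(X)$ is not standard, neither is $H^{k-2}(L_x)$. The two manifolds $X$ and $L_x$ are thus both
subject to a lower bound on the dimension of their secant varieties. The second fundamental form
converts these into opposite inequalities, and equality forces $L_x$ to be extremal in its turn.
In the last section we conclude by induction, and give an application to manifolds with small dual
variety. Unlike Wi\'sniewski, we need $-K_X/i$ to be very ample, and we do not know whether ampleness
would suffice.

\section{The extremal examples}

Cohomology is always taken with rational coefficients. The following table collects the varieties
that appear in the classification, each in its minimal homogeneous embedding. The last column gives
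the variety of lines through a point.
$$\begin{array}{l|c|c|c|l}
X & n & i & k & L_x\subset\PP^{n-1}\\ \hline
\PP^a\times\PP^a,\ a\ge 1 & 2a & a+1 & 2 & \PP^{a-1}\sqcup\PP^{a-1}\\
G(2,m),\ m\ge 4 & 2m-4 & m & 4 & \PP^1\times\PP^{m-3}\\
\SS_{10} & 10 & 8 & 6 & G(2,5)\\
\OO\PP^2 & 16 & 12 & 8 & \SS_{10}\\
Q^{2a},\ a\ge 2 & 2a & 2a & 2a & Q^{2a-2}
\end{array}$$
In every case $b_k(X)=2$. For $\SS_{10}$ and $\OO\PP^2$ this can be seen on the Hasse diagrams of
Schubert classes, which first branch in codimension three and four respectively
\cite[sections 3 and 4]{IM}.

Two features of the table will matter.
\begin{enumerate}
\item Going from $X$ to $L_x$ lowers by two the degree of the first non standard class, until we
reach a product of projective spaces.
\item In the last column the secant variety always fills the ambient space. Now this happens for
$\PP^a\times\PP^b$ only if $\min(a,b)=1$, and for $G(2,m)$ only if $m\le 5$. It does not happen for
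$\OO\PP^2\subset\PP^{26}$, whose secant variety is the determinantal cubic. This is why the series
stops at the Cayley plane.
\end{enumerate}

We shall use the theorems of Barth \cite{Ba} and Larsen \cite{La} in the following form. Let $Y$ be
an embedded projective manifold and let $s=\dim\Sec Y$, so that $Y$ projects isomorphically to
$\PP^s$. Then
\begin{equation}\label{barth}
H^j(Y)\ \text{is standard for}\ j\le 2\dim Y-s,
\end{equation}
and the Picard group of $Y$ is generated by $\cO_Y(1)$ if $2\dim Y-s\ge 2$.

\section{The family of lines}

From here to the end of section 6 we suppose that $k\ge 3$, and we set
$$p=i-2,\qquad d=k-2\ge 1,\qquad\text{so that}\qquad 2p+2=n+d .$$
By \cite{Wi}, $X$ has Picard number one. By Mori's theorem it is covered by rational curves of
anticanonical degree at most $n+1<2i$, which are therefore lines. Consequently, any two points of $X$
are joined by a chain of at most $n$ lines \cite[IV.4.14]{Ko}.

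Let $F$ be the variety of {\it all} lines in $X$. It may be singular and reducible. Let
$$F\stackrel{\pi}{\longleftarrow}U\stackrel{e}{\longrightarrow}X$$
be the universal line. Sending a pointed line to its tangent direction embeds $U$ in the bundle
$\PP(T_X)$ of one dimensional subspaces of $T_X$. We denote by $L_x\subset\PP(T_xX)$ the fibre
of $e$, and by $\hat U\subset T_X$ and $\hat L_x\subset T_xX$ the corresponding sets of non zero
vectors.

For $x$ general, $L_x$ is smooth of pure dimension $p$ \cite[Proposition 1.5]{Hw}. It is irreducible,
since $2p\ge n-1$ forces any two components to meet. For special $x$ the variety $L_x$ is still non
empty, but it can be very singular or too big. All we know comes from deformation theory
\cite[I.2]{Ko}: near a line with normal bundle $N$, the variety $F$ is the zero set of $h^1(N)$
functions on a manifold of dimension $h^0(N)$.

Let us say that a variety has {\it virtual dimension} $m$ if, locally in the analytic topology, it is
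the zero set of $r$ functions on a manifold of dimension $m+r$, for some $r$. Since
$\chi(N)=n+p-1$, the variety $U$ has virtual dimension $n+p$. The diagonal of $X\times X$ is locally
defined by $n$ equations, so $U\times_XU$ has virtual dimension $n+2p$.

Finally, let $H$ be the hyperplane class of $X$ and $h=e^*H$. Let $\sigma$ and $\tau$ be the Chern
classes of the dual of the tautological rank two bundle on $F$, or their pull-backs. Then $H^*(U)$ is
a free $H^*(F)$-module with basis $1,h$, and
\begin{equation}\label{quad}
h^2-\sigma h+\tau=0 .
\end{equation}
The $\CC^*$-bundle $\hat U\to U$ has Euler class $c_1(T_\pi)=2h-\sigma$.

\section{How connected are the varieties of lines?}

When $x$ is general, Barth's theorem says that $H^b(L_x)$ is standard for $b<d$. We need this at every
point, and we also need to know that no new class of degree $d$ is concentrated at the special points.
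Both facts come from a relative form of the join construction of Deligne, which Fulton and Lazarsfeld
\cite[section 9]{FL} used to derive the Barth--Larsen theorem.

It is convenient to use the perverse t-structure \cite{BBD}. Our convention is that the constant sheaf
on a manifold of dimension $m$ lies in $\pD^{\ge m}$. We recall three standard properties
\cite[2.2, 4.1, 4.2.4]{BBD}.
\begin{enumerate}
\item[(a)] Restriction to the zero set of one function sends $\pD^{\ge m}$ to $\pD^{\ge m-1}$. Hence
$\QQ_Y\in\pD^{\ge m}(Y)$ if $Y$ has virtual dimension $m$.
\item[(b)] If $f$ is affine, $Rf_!$ preserves $\pD^{\ge m}$. If the fibres of $f$ have dimension at
most $r$, then $Rf_*$ sends $\pD^{\ge m}$ to $\pD^{\ge m-r}$.
\item[(c)] An object of $\pD^{\ge m}(Y)$ has no cohomology sheaves in degrees less than $m-\dim Y$.
If $\iota$ is a closed embedding, $\iota^!$ preserves $\pD^{\ge m}$.
\end{enumerate}

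\begin{lemm}\label{relative}
Let $\hat e:\hat U\to X$ be the projection. Then $R^0\hat e_*\QQ=\QQ$, and $R^b\hat e_*\QQ=0$ for
$0<b<d$. Moreover, $R^d\hat e_*\QQ$ has no non zero section supported on a proper Zariski closed
subset of $X$.
\end{lemm}

\begin{proof}
In the projective bundle $\PP(T_X\oplus T_X)$, consider the locally closed subvariety
$$\Omega=\{[v,w],\ v,w\in\hat U\},$$
and the subbundle $\Delta$ defined by $v=w$. Since $\Omega$ is a $\CC^*$-bundle over $U\times_XU$, it
has virtual dimension $n+2p+1$. The points of its closure that are not in $\Omega$ have $v=0$ or $w=0$,
so they do not lie on $\Delta$.

Let $c:\hat U\times_X\hat U\to\Omega$ be the natural $\CC^*$-bundle. The cohomology sheaves of
$Rc_*\QQ$ are $\QQ_\Omega$ in degrees $0$ and $1$, so this complex lies in $\pD^{\ge n+2p+1}$ by (a).
By (b), so does its derived direct image $\cF$ on $\PP(T_X\oplus T_X)$.

The morphism
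$$g:\PP(T_X\oplus T_X)\setminus\Delta\longrightarrow\PP(T_X),\qquad [v,w]\longmapsto[v-w],$$
is affine, and the projection $\rho:\PP(T_X)\to X$ is proper with fibres of dimension $n-1$. Using (b)
again, we get
$$\cK:=R\rho_*Rg_!\big(\cF|_{\PP(T_X\oplus T_X)\setminus\Delta}\big)\in\pD^{\ge 2p+2}(X)=\pD^{\ge n+d}(X).$$
By (c), $\cH^b(\cK)=0$ for $b<d$. If $\iota$ is the inclusion of a proper closed subset, (c) also gives
$\cH^d(\iota^!\cK)=0$. Since $\cH^d(\cK)$ is the lowest cohomology sheaf of $\cK$, this means that it
has no non zero section supported on that subset.

Restricting $\cF$ to $\Delta$ and pushing forward to $X$, we obtain a distinguished triangle
$$\cK\longrightarrow Rf_*\QQ\longrightarrow R\hat e_*\QQ\longrightarrow\cK[1],$$
where $f:\hat U\times_X\hat U\to X$ is the projection and the second arrow is restriction to the
diagonal. This arrow is split by $pr_1^*$. So $\cH^b(\cK)$ is the kernel of
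$R^bf_*\QQ\to R^b\hat e_*\QQ$, and we have a map
$$pr_1^*-pr_2^*:R^b\hat e_*\QQ\longrightarrow\cH^b(\cK).$$
A hermitian metric on $T_X$ retracts $\hat U$ and $\hat U\times_X\hat U$, fibre by fibre, onto spaces
which are proper over $X$. Hence on stalks our map is
$$H^*(\hat L_x)\longrightarrow H^*(\hat L_x)\otimes H^*(\hat L_x),\qquad
\beta\longmapsto\beta\otimes 1-1\otimes\beta .$$
Its kernel is $\QQ\cdot 1$, and the three assertions follow.
\end{proof}

\begin{prop}\label{poly}
Let $b\le d$. If $b=d$, suppose that $H^d(L_x)$ is standard for general $x$. Then every class in
$H^b(U)$ is a polynomial in $\sigma$ with coefficients in $e^*H^*(X)$.
\end{prop}

\begin{proof}
Let $\beta\in H^b(U)$, and let $\hat\beta$ be its pull-back to $\hat U$. We claim that $\hat\beta$ comes
from $X$. For $b<d$ this follows from the lemma and the Leray spectral sequence. For $b=d$, the same
spectral sequence gives an exact sequence
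$$H^d(X)\longrightarrow H^d(\hat U)\longrightarrow H^0(X,R^d\hat e_*\QQ).$$
For general $x$, the restriction of $\beta$ to $L_x$ is divisible by the hyperplane class, so it vanishes
on $\hat L_x$. The section defined by $\hat\beta$ is thus supported on a proper closed subset, and it
is zero by the lemma. This proves the claim.

The Gysin sequence now gives $\beta=e^*\xi+(2h-\sigma)\beta'$, with $\xi\in H^b(X)$ and
$\beta'\in H^{b-2}(U)$. We conclude by induction on $b$.
\end{proof}

\section{Divided differences}

For $\alpha\in H^j(X)$, write
$$e^*\alpha=\pi^*\beta_0+h\,\pi^*\beta,\qquad \beta\in H^{j-2}(F).$$
On the variety $\Gamma=U\times_FU$ of lines with two marked points, we denote by $\alpha_1,\alpha_2$ and
$h_1,h_2$ the two pull-backs of $\alpha$ and $H$. Then
\begin{equation}\label{diff}
\alpha_1-\alpha_2=(h_1-h_2)\beta .
\end{equation}
So $\beta$ is a divided difference of $\alpha$, and we want to recover $\alpha$ from it. When all the lines
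are free, Jiang and Li showed that $\beta$ determines $\alpha$ in positive degree, and that in degree four
its restriction to $L_x$ already does \cite[Theorem 2.1]{JL}. Proposition \ref{poly} will replace the
freeness hypothesis.

\begin{prop}\label{standard}
The group $H^j(X)$ is standard for $j<k$. If $H^{d}(L_x)$ is standard for general $x$, then $H^k(X)$ is
standard as well.
\end{prop}

\begin{proof}
We prove both statements by induction on the degree. Let $\alpha\in H^j(X)$, with $1\le j\le k$. By
Proposition \ref{poly} and the induction hypothesis, $\pi^*\beta$ is a polynomial in $h$ and $\sigma$ with
rational coefficients. Relation (\ref{quad}) gives $(h_1-h_2)(\sigma-h_1-h_2)=0$ on $\Gamma$. We may
therefore eliminate $\sigma$ from (\ref{diff}), and get
$$\alpha_1-\alpha_2=P(h_1,h_2).$$
Here $P=0$ if $j$ is odd, and $P$ is a homogeneous polynomial of degree $m$ if $j=2m$.

\smallskip
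Suppose that $j=2m$. We claim that $P(s,t)$ is a multiple of $s^m-t^m$. Note that $m\le d$, because
$2m\le d+2$ and $d\ge 1$.

Fix $x\in X$, and consider the pairs $(z,y)\in X\times X$ such that $x,z$ lie on a line of $X$, and $z,y$
also do. The lines through any point sweep out a variety of dimension at least $p+1$. So this set of pairs
has an irreducible component $W$ of dimension at least $2p+2=n+d$. Let $w$ be the dimension of the image of
the projection $y:W\to X$, and let $r=\dim W-w$. The fibres of $y$ embed in $X$ through $z$. It follows that
$w$ and $r$ are both at most $n$, hence both at least $d$, and that
$$\int_Wh_y^wh_z^r>0,$$
where $h_y=y^*H$ and $h_z=z^*H$.

Choose an irreducible subvariety $W'$ of the variety of two-step chains starting at $x$, mapping onto $W$
with finite general fibre. On $W'$ we have
$$y^*\alpha=P(h_y,h_z)+P(h_z,0).$$
Write $P(s,t)+P(t,0)=\sum_ac_as^{m-a}t^a$. Suppose that $c_a\ne 0$ for some $a\ge 1$, and take $a$ maximal.
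Since $a\le m\le\min(w,r)$, we can multiply the last relation by $h_y^{w-m+a}h_z^{r-a}$. Any class of degree
greater than $2w$ pulled back by $y$ is zero, so only one term survives, and we get $c_ah_y^wh_z^r=0$ on $W'$.
This is a contradiction.

Thus $P(s,t)+P(t,0)=c_0s^m$. Setting $t=0$ we find $P(s,0)=c_0s^m$, and then $P(s,t)=c_0(s^m-t^m)$, as claimed.

\smallskip
After subtracting $c_0H^m$ from $\alpha$ when $j$ is even, we have $\alpha_1=\alpha_2$ on $\Gamma$ in all
cases. Consider the projective variety of chains of $n$ lines starting at $x$, with their marked points.
The end point maps it onto $X$, and the pull-back of $\alpha$ by the end point equals its pull-back by the
starting point, which is zero. But a surjection from a projective variety onto a projective manifold is
injective on rational cohomology. Hence $\alpha=0$.
\end{proof}

As a check, take $G(3,6)$, the fifteen dimensional spinor variety and $E_7/P_7$, none of which is
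conic-connected. They have $k=3,5,9$, and their first non standard classes have degrees $4,6,10$.

\section{The second fundamental form}

In this section we suppose that $H^k(X)$ is {\it not} standard. We fix a general point $x$ and write
$L=L_x\subset\PP^{n-1}$. By Proposition \ref{standard}, $H^d(L)$ is not standard. In particular
$L\ne\PP^{n-1}$, so that $p\le n-2$ and $k\le n$.

The second fundamental form $\II:S^2T_xX\to N_xX$ is a linear system of quadrics on $\PP^{n-1}$, all of which
contain $L$. We denote by $\varphi$ the rational map it defines.

\begin{lemm}\label{two}
The secant variety of $L$ is $\PP^{n-1}$. The system $\II$ is non zero, and the general fibre of $\varphi$
has dimension at most $d+1$.
\end{lemm}

\begin{proof}
Applied to $L$, (\ref{barth}) gives $\dim\Sec L\ge 2p+1-d=n-1$. Applied to $X$, it gives
$\dim\Sec X\ge 2n+1-k$.

By the theorem of Fulton and Hansen \cite[section 5]{FL}, the tangent variety of $X$ has dimension
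$\min(2n,\dim\Sec X)$. On the other hand its dimension is $n+r$, where $r$ is the rank of $\II(u,\cdot)$ for a
general vector $u\in T_xX$ \cite[section 5]{GH}. So $r\ge n+1-k\ge 1$. The image of $\varphi$ has dimension
$r-1$, hence its general fibre has dimension $n-r\le k-1=d+1$.
\end{proof}

The first assertion makes the fibres of $\varphi$ large, since $\varphi$ contracts the secant lines of $L$.
The second one makes them small. The resulting geometry is the one Russo found for the lines on a manifold
with quadratic entry locus \cite[Theorem 2.3]{Ru}, and the argument below is modelled on \cite{Ru, IR1}.

\begin{prop}\label{conics}
The manifold $L\subset\PP^{n-1}$ is linearly normal. Two general points of $L$ lie on an irreducible conic
$C\subset L$ such that $-K_L\cdot C\ge p+d$.
\end{prop}

\begin{proof}
A point of the blow-up of $L\times L$ along the diagonal defines a subscheme of length two of $L$, and hence
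a line. Let $J$ be the corresponding $\PP^1$-bundle. It is a projective manifold of dimension $2p+1$, and it
maps onto $\PP^{n-1}$ by Lemma \ref{two}.

Let $u\in\PP^{n-1}$ be a general point. The fibre $J_u$ is smooth of pure dimension $d$, and the pairs $(a,b)$
of distinct points are dense in it. Since $u\notin L$, a line through $u$ comes from only finitely many points
of $J_u$. So the lines parametrized by $J_u$ sweep out a cone $\Lambda$ with vertex $u$, of pure dimension $d+1$.

On a line joining two distinct points of $L$, all the quadrics of $\II$ are proportional. Therefore $\Lambda$
is contained in the closure of the fibre of $\varphi$ through $u$. This fibre is smooth at $u$, of dimension at
most $d+1$ by Lemma \ref{two}, so it coincides with $\Lambda$ near $u$. A cone which is smooth at its vertex is
linear, and we conclude that $\Lambda=\PP^{d+1}$.

Choose a quadric of $\II$ not passing through $u$, and let $Q$ be its intersection with $\Lambda$. A general line
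of $\Lambda$ through $u$ meets $L$ in two distinct points, which must be its two points on $Q$. Hence $Q$ is
reduced and contained in $L$. The first projection $J_u\to Q$ is surjective. It is also injective: the point $a$
determines the line $\langle u,a\rangle$, and the subscheme of length two is the intersection of this line with
$Q$. Being proper, this projection is a homeomorphism. Now $Q$ is connected because $d\ge 1$, and $J_u$ is smooth.
So both are irreducible.

\smallskip
Let $L'$ be the embedding of $L$ by the complete linear system $|\cO_L(1)|$. The projection from $L'$ to $L$ is an
isomorphism, so its center does not meet $\Sec L'$. It induces a finite map $\Sec L'\to\PP^{n-1}$, whose degree is
the degree of $\Sec L'$. The map $J\to\PP^{n-1}$ factors through it and has irreducible general fibre, so this degree
is one. Thus $\Sec L'$ is the whole linear span of $L'$, which has dimension $n-1$. This is linear normality.

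\smallskip
Finally, let $(a,b,u)$ be a general point of $J$. The quadric $Q$ has rank at least three and does not contain the
line $\langle a,b\rangle$. Its general plane sections through $a$ and $b$ are therefore irreducible conics $C$, moving
in a family of dimension $d-1$. Since $a$ and $b$ are general points of $L$, the normal bundle of $C$ in $L$ is ample.
So the deformations of $C$ through $a$ and $b$ form a family of dimension
$$\chi(N_{C/L}(-a-b))=-K_L\cdot C-p-1 .$$
This number is at least $d-1$, which is the required inequality.
\end{proof}

\section{The classification}

It remains to identify $L$, and then $X$. We need two known results.

The first is due to Ionescu and Russo \cite[Theorem 2.2]{IR2}. Let $Y$ be a linearly normal projective manifold of
dimension $p$, two general points of which lie on an irreducible conic. If $b_2(Y)\ge 2$, then $Y$ is one of the following:
\begin{enumerate}
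\item the blow-up of $\PP^p$ along a linear subspace, embedded by the quadrics containing that subspace;
\item a smooth hyperplane section of a Segre variety $\PP^a\times\PP^b$, with $a,b\ge 2$;
\item a Segre variety $\PP^a\times\PP^b$.
\end{enumerate}
The conics through two general points are the lines of $\PP^p$ in the first case, and have bidegree $(1,1)$ in the second.
In both cases their anticanonical degree is $p+1$.

The second is the recognition theorem of Mok \cite{Mo}; see also \cite{HH}. Let $S$ be an irreducible Hermitian symmetric
space of compact type, and let $X$ be a Fano manifold of Picard number one covered by lines. If for general $x$ the variety
$L_x\subset\PP(T_xX)$ is projectively equivalent to the variety of lines through a point of $S$, then $X$ is isomorphic to $S$.

\begin{theo}\label{main}
Let $X\subset\PP^N$ be a smooth connected complex projective variety of dimension $n$, with $K_X=\cO_X(-i)$ and
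$k=2i-n>0$. Then $H^j(X,\QQ)$ is standard for all $j<k$. The group $H^k(X,\QQ)$ fails to be standard if and only if
$(X,\cO_X(1))$ is one of
$$\PP^a\times\PP^a,\qquad Q^{2a},\qquad G(2,m)\ \ (m\ge 4),\qquad\SS_{10},\qquad\OO\PP^2,$$
with its minimal polarization.
\end{theo}

\begin{proof}
We saw in section 2 that these varieties have $b_k=2$. For $k\le 2$, the theorem follows from the vanishing of $H^1(X)$
and from Wi\'sniewski's theorem \cite{Wi}. For $k\ge 3$, the first assertion is Proposition \ref{standard}.

So suppose that $k\ge 3$ and that $H^k(X)$ is not standard. We argue by induction on $n$. By section 6, the manifold
$L\subset\PP^{n-1}$ is linearly normal, its secant variety is $\PP^{n-1}$, and $H^d(L)$ is not standard. Moreover,
two general points of $L$ lie on an irreducible conic of anticanonical degree at least $p+d$.

The case $d=1$ does not occur, since $L$ is rationally connected and hence $H^1(L)=0$.

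If $d=2$, then $b_2(L)\ge 2$ and our conics have anticanonical degree at least $p+2$. By the theorem of Ionescu and Russo,
$L$ is a Segre variety. Since its secant variety fills the space, it is $\PP^1\times\PP^{p-1}$.

If $d\ge 3$, then $2p-(n-1)=d-1\ge 2$, so the Picard group of $L$ is generated by $\cO_L(1)$. Write $K_L=\cO_L(-i')$.
The conics give $2i'-p\ge d$. As $H^d(L)$ is not standard, the first assertion of the theorem, applied to $L$, shows that
$2i'-p=d$. By induction, $L$ is an even dimensional quadric, a Grassmannian of lines, $\SS_{10}$ or $\OO\PP^2$, in its minimal
embedding. Since its secant variety fills the space, it is a quadric, $G(2,5)$ or $\SS_{10}$.

In each case $L$ appears in the last column of the table of section 2. By Mok's theorem, $X$ is respectively $G(2,p+2)$, an
even dimensional quadric, $\SS_{10}$ or $\OO\PP^2$. The polarization is the minimal one because $X$ contains lines.
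\end{proof}

For the fourth Betti number, the analogue of Mukai's conjecture thus reads as follows.

\begin{coro}\label{b4}
Let $X\subset\PP^N$ be a manifold of dimension $n$ with $K_X=\cO_X(-i)$. If $b_4(X)\ge 2$, then $i\le n/2+2$, and equality
holds only for the Grassmannians of lines.
\end{coro}

We end with manifolds whose dual variety has codimension $\kappa+1$, for some {\it defect} $\kappa>0$. When the Picard number
is one, the only non linear examples known are the odd Grassmannians $G(2,2r+1)$, the spinor tenfold and some of their linear
sections, up to isomorphic projection. We refer to \cite{IR3, Fe} for the state of the classification problem.

\begin{coro}
Let $X\subset\PP^N$ be a non linear manifold with $b_2(X)=1$ and defect $\kappa>0$. Then $H^j(X,\QQ)$ is standard for
$j\le\kappa+2$, unless $X$ is isomorphic to $G(2,2r+1)$ or to $\SS_{10}$. In particular, if $\dim X$ is even and $b_4(X)\ge 2$,
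then $X$ is isomorphic to $G(2,2r+1)$.
\end{coro}

\begin{proof}
By \cite[Theorem 2.4]{Ein}, $X$ contains lines of anticanonical degree $(n+\kappa+2)/2$. So $X$ is a Fano manifold whose Picard
group is generated by $\cO_X(1)$, and Theorem \ref{main} applies with $k=\kappa+2$. The defect only depends on the pair
$(X,\cO_X(1))$ \cite{BFS}. Among the varieties of the theorem, it is positive only for $G(2,2r+1)$ and $\SS_{10}$ \cite{KM}.
Finally, if $n$ is even then so is $\kappa$, hence $k\ge 4$, and the last assertion follows from Corollary \ref{b4}.
\end{proof}

\end{document}
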